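# Up-To Context for Higher-Order Behavioural Metrics via Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contextual closure lets a coinductive proof cancel a context shared by two programs. For behavioural metrics, its soundness is known for first-order systems such as bialgebras. We prove it for applicative distances in the untyped call-by-value λ-calculus with algebraic effects. For every continuous lifting over an integral quantale, the Wasserstein lifting included, every valid bound on how contexts propagate distances may be used coinductively. Nondeterminism is not continuous. A second theorem, based on computable ordinals, shows that applicative simulation up to context is sound there too, also in combination with probabilistic choice. Neither result can be obtained from compatibility.

## 1 Introduction

A behavioural distance is typically the greatest fixpoint $\nu b$ of a monotone map on quantale-valued relations. One bounds it by exhibiting a witness $d\le b(d)$. Witnesses are large, so one would rather check $d\le b(f(d))$ for a suitable closure $f$. The technique $f$ is *sound* if this weaker condition still implies $d\le\nu b$. The usual route to soundness is *compatibility*, $f\circ b\le b\circ f$.

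Bonchi, König and Petrişan [4] developed this method for behavioural metrics. They show that contextual closure is compatible for bialgebras under the canonical lifting. They also point out that contexts often expand distances under the standard Wasserstein lifting.

Higher-order programs lie outside that theory, and they need the technique most: a witness for an applicative distance [1, 11] must be closed under application to every argument. Even for two-valued relations, the soundness of applicative simulation up to context was posed as an open problem by Lassen [14]; see [18]. Howe's method proves congruence for general effects and distances [8, 11, 23], but it does not validate this proof rule. The obstacle is that the cancelled context may depend arbitrarily on the argument, and may place the related terms in argument position.

We establish soundness in the presence of effects and distances.

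- **Continuous liftings (Theorem 14).** Contextual closure is sound when each context is given its *optimal* modulus of continuity. This covers probabilistic programs with the Wasserstein lifting. For them, a family of moduli gives a sound technique if and only if it is valid for the distance (Corollary 15). Non-expansiveness is not required.
- **Nondeterminism (Theorem 18).** Applicative simulation up to context is sound for every arithmetical Boolean lifting with a nondeterministic choice. This covers the Hausdorff lifting and its combination with probabilistic choice, where programs are not determined by their finite approximations.

Both proofs cut one of the two programs down to a *level* and test it with arguments of lower level. In the first proof the tests are finite normal forms. In the second the levels are computable ordinals, and the tests are hidden inside an interpreter. The distances are directed; Section 8 explains what remains open for symmetric ones.

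Section 2 gives an example, which Section 7 works out. Sections 3 and 4 fix the setting, Section 5 introduces levels, and Section 6 contains the main results. Full proofs are in the appendix.

## 2 Motivating example: two recursive programs

Let $t+_pu$ run $t$ with probability $p$ and $u$ otherwise. Write $t;u$ for $(\lambda z.u)\,t$ with $z$ fresh, $I$ for the identity, and $\Omega$ for $(\lambda x.xx)(\lambda x.xx)$. For a closed term $t$ put $F_t=w_tw_t$, where
$$w_t=\lambda f.\lambda x.\ t+_{3/4}\big(ff(xI);\,ff(xx)\big).$$
We compare $F_I$ with $F_{I_\varepsilon}$, where $I_\varepsilon=\Omega+_\varepsilon I$ and $0<\varepsilon<1$.

A plain witness has to account for the whole recursion on every argument $P$, and $P$ is an arbitrary probabilistic program. However, applying the value of $F_t$ to $P$ gives $C_P[t,F_t,F_t]$, where
$$C_P=[\,]_1+_{3/4}\big([\,]_2(PI);\,[\,]_3(PP)\big).$$
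This context turns distances $r_1,r_2,r_3$ into a distance of at most
$$\tfrac34r_1+\tfrac14(r_2+r_3-r_2r_3).\tag{1}$$
One is tempted to assume that the distance is $r$, put $(\varepsilon,r,r)$ into (1), and check that the result is again $r$. This circular argument gives $r=\sqrt{1+3\varepsilon}-1$. Theorem 14 makes it a proof, and the value turns out to be exact.

## 3 Preliminaries

Let $\mathcal V$ be a non-trivial commutative quantale which is *integral*: its unit $1$ is the top element. The main examples are $2$, and $[0,1]$ with reversed order and truncated addition. Relations $r\colon X\times Y\to\mathcal V$ compose by $(r\cdot r')(x,z)=\bigvee_y r(x,y)\otimes r'(y,z)$. Ordinary relations are those with values in $\{\bot,1\}$.

Fix a signature $\Sigma$ of finitary operations. Let $TX$ be the set of possibly infinite $\Sigma$-trees with leaves in $X\cup\{{\uparrow}\}$, where ${\uparrow}$ stands for divergence. A *prefix* of a tree is obtained by replacing subtrees with ${\uparrow}$. For $f\colon X\to TY$, the tree $s[f]$ has $f(x)$ grafted at each leaf $x$.

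**Definition 1.** A *lifting* assigns to each $r\colon X\times Y\to\mathcal V$ a relation $\overline Tr\colon TX\times TY\to\mathcal V$ such that:

- **(L1)** $\overline T$ is monotone, $id\le\overline T id$, $\ \overline Tr\cdot\overline Tr'\le\overline T(r\cdot r')$, and $\overline T(r\circ(f\times g))=\overline Tr\circ(Tf\times Tg)$.
- **(L2)** If $\overline Tr(s,s')=1$, and $\overline Tr'(fx,gy)=1$ whenever $r(x,y)=1$, then $\overline Tr'(s[f],s'[g])=1$.
- **(L3)** $\overline Tr({\uparrow},s')=1$, and $\overline Tr(s,s')$ is the meet of $\overline Tr(s_0,s')$ over the finite prefixes $s_0$ of $s$.

The lifting is *continuous* if $\overline T(\bigwedge_nr_n)(s,s')=\bigwedge_n\overline Tr_n(s,s')$ for finite $s$ and $r_0\ge r_1\ge\cdots$. A binary operation $\oplus$ is a *join* if
$$\overline Tr(s_1\oplus s_2,s')=\overline Tr(s_1,s')\wedge\overline Tr(s_2,s').$$

By (L1), $\overline Tr(s,s')$ depends only on the values of $r$ on the leaves of $s$ and $s'$. Also, $r(x,y)=1$ implies $\overline Tr(x,y)=1$.

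**Example 2 (Canonical lifting).** Suppose that $s'$ has the same shape as $s$, except at the ${\uparrow}$-leaves of $s$. Then let $\overline Tr(s,s')$ be the meet of $r$ over corresponding leaves, and otherwise let it be $\bot$. This lifting is continuous. It models input, output and errors.

**Example 3 (Wasserstein lifting).** Let $\mathcal V=[0,1]$ and let $\Sigma$ consist of the operations $+_p$. A tree determines a distribution on $X\cup\{{\uparrow}\}$, with infinite branches counted as ${\uparrow}$. Extend $r$ by cost $0$ on pairs $({\uparrow},-)$ and cost $1$ on pairs $(x,{\uparrow})$ with $x\in X$. Let $\overline Tr$ be the least expected cost of a coupling. This lifting is continuous.

**Example 4 (Hausdorff lifting).** Let $\mathcal V=2$ and $\Sigma=\{\oplus,+_{1/2}\}$. For $\varphi\colon X\to[0,1]$, evaluate finite trees by reading $\oplus$ as maximum, $+_{1/2}$ as average and ${\uparrow}$ as $0$. Let $val(s,\varphi)$ be the supremum over the finite prefixes of $s$. Relate $s$ to $s'$ if $val(s,\varphi)\le val(s',R[\varphi])$ for all $\varphi$, where $R[\varphi](y)=\sup_{xRy}\varphi(x)$.

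Without $+_{1/2}$, this says that each leaf $x$ of $s$ is related to some leaf $y$ of $s'$. The operation $\oplus$ is a join. Continuity fails: let $s'$ have leaves $y_0,y_1,\dots$ and let $r_n$ relate $x$ to the $y_k$ with $k\ge n$.

## 4 Applicative distances

Terms, values and evaluation contexts are given by
$$t::=x\mid\lambda x.t\mid t\,t\mid o(t,\dots,t),\qquad V::=x\mid\lambda x.t,\qquad E::=[\,]\mid E\,t\mid V\,E,$$
with $o\in\Sigma$. Write $(\lambda x.t)\bullet P=t[P/x]$.

A closed term has an evaluation tree $ev(t)$. A value is a leaf, the term $E[VP]$ makes a β-step to $E[V\bullet P]$, and $E[o(\vec t\,)]$ gives a node $o$ with subtrees $ev(E[t_i])$. An infinite sequence of β-steps gives ${\uparrow}$.

**Definition 5.** For a $\mathcal V$-relation $d$ on closed terms, let
$$d^\flat(V,W)=\bigwedge_Pd(V\bullet P,W\bullet P),\qquad b(d)(t,u)=\overline T(d^\flat)(ev\,t,ev\,u),$$
where $P$ ranges over closed values. The *applicative distance* is $\delta=\nu b$.

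By (L1) we have $id\le b(id)$ and $b(d)\cdot b(d')\le b(d\cdot d')$. So $\delta$ is reflexive and transitive. *Applicative similarity* $t\lesssim u$ means $\delta(t,u)=1$. It extends to open terms through all substitutions of closed values. We write $\approx$ for mutual similarity.

The next fact is the usual outcome of Howe's method [13, 8].

**Proposition 6.** *The relation $\lesssim$ is a precongruence.*

We use it silently, together with the following laws. Terms with the same evaluation trees are equivalent; for instance $E[t]\approx(\lambda y.E[y])\,t$. The term $\Omega$ is least. Closed values satisfy $V\lesssim W$ iff $V\bullet P\lesssim W\bullet P$ for all $P$.

## 5 Cutting programs down to a level

### 5.1 Projections

Levels range over the ordinals below some $\kappa$. For each level $\alpha$ we define a value $\langle z\rangle_\alpha$ with one free variable $z$, and put $\pi_\alpha=\lambda z.\langle z\rangle_\alpha$.

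**The finite scale.** Here $\kappa=\omega$ and, as in [17],
$$\langle z\rangle_0=\lambda x.\Omega,\qquad\langle z\rangle_{n+1}=\lambda x.\pi_n(z(\pi_nx)).$$

**Ordinal scales.** These are used when $\mathcal V=2$ and $\Sigma$ has a join. Say that a closed term $t$ *splits into* $(t_i)_i$ if $ev(t)$ is a comb $s_0\oplus(s_1\oplus\cdots)$, ending in ${\uparrow}$ if it is finite, where $s_i$ is the tree of a term equivalent to $t_i$. In that case $t$ is a least upper bound of the $t_i$, and $E[t]$ splits into the $E[t_i]$.

Let $\kappa>0$ be a computable ordinal with $\omega\cdot\kappa=\kappa$, presented by a computable well-order on $\mathbb N$. A recursive program can enumerate the levels below $\alpha$ and choose one with $\oplus$. This gives values $\langle z\rangle_\alpha$ such that
$$\langle V\rangle_\alpha\bullet P\quad\text{splits into}\quad\big(\pi_\beta(V(\pi_\beta P))\big)_{\beta<\alpha}.$$

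**Lemma 7.** *In both kinds of scale, $\pi_\alpha t\lesssim t$ and $\pi_\alpha(\pi_\beta t)\approx\pi_{\min(\alpha,\beta)}t$.*

### 5.2 Labelled terms

A witness $d$ can depend on the exact syntax of terms, so we cannot insert projections into them. Instead we record levels as labels, in the manner of Hyland and Wadsworth [24].

A *labelled term* $m$ has a level on every node. By its *label* we mean the level at the root. We use the following notation.

- The *erasure* $|m|$ forgets the labels. The term $t^{(\alpha)}$ is $t$ with all labels equal to $\alpha$.
- The *cap* $m{\downarrow}\alpha$ replaces the label of $m$ by its minimum with $\alpha$.
- Substitution sends an occurrence $x^\alpha$ to $c{\downarrow}\alpha$, where $c$ is the substituted term.
- For $v=(\lambda x.a)^\alpha$ and $\beta<\alpha$, put $v\bullet_\beta c=a[c{\downarrow}\beta/x]{\downarrow}\beta$.

The *meaning* of a labelled term is the ordinary term given by
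$$[\![x^\alpha]\!]=\langle x\rangle_\alpha,\qquad[\![(\lambda x.a)^\alpha]\!]=\langle\lambda x.[\![a]\!]\rangle_\alpha,$$
$$[\![(m\,c)^\alpha]\!]=\pi_\alpha([\![m]\!][\![c]\!]),\qquad[\![o(\vec m)^\alpha]\!]=\pi_\alpha\,o([\![\vec m]\!]).$$
For every labelled evaluation context $E$ there is an evaluation context $E'$ with $[\![E[m]]\!]=E'[[\![m]\!]]$.

**Lemma 8.** *Let $p$ be a labelled value and $v$ an abstraction with label $\alpha$.*

1. *$[\![m]\!]\lesssim|m|$, and lowering labels lowers $[\![m]\!]$.*
2. *$[\![m{\downarrow}\beta]\!]\approx\pi_\beta[\![m]\!]$ and $[\![m[p/x]]\!]\approx[\![m]\!][[\![p]\!]/x]$.*
3. *In the finite scale, $[\![v]\!][\![p]\!]$ is equivalent to $\Omega$ if $\alpha=0$, and to $[\![v\bullet_np]\!]$ if $\alpha=n+1$. In an ordinal scale, for closed $v$ and $p$, it splits into $([\![v\bullet_\beta p]\!])_{\beta<\alpha}$.*

Labelled reduction $\to$ applies two rules anywhere in a term.

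- $(v\,c)^\alpha\to(v\bullet_\beta c){\downarrow}\alpha$, where $v$ is an abstraction with label above $\beta$ and $c$ is any term.
- An application or operation node with label $\alpha$ reduces to $c{\downarrow}\alpha$, for any of its children $c$.

Write $m\succ m'$ if one of the following holds:

- $m\to m'$;
- $m'$ is an immediate subterm of $m$;
- $m$ is an abstraction and $m'=m\bullet_\beta q$, where $q$ is closed and *all* its labels are at most $\beta$.

These correspond to the three moves of a proof up to context: evaluate, cancel a context, and apply to an argument.

**Proposition 9.** *There is no infinite $\succ$-chain. The resulting ordinal height $h(m)$ does not increase when labels are lowered. It is unchanged when free variables are renamed or identified.*

### 5.3 Approximation

**Proposition 10.** *For a continuous lifting and the finite scale, $\delta(t,u)=\bigwedge_{|m|=t}\delta([\![m]\!],u)$.*

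A value capped at $n$ may have much larger labels inside, so it is not an admissible argument for $\succ$. Normalisation removes these labels.

**Proposition 11.** *In the finite scale, for every closed labelled value $p$ and every $n$ there is a closed value $A$ with $A\lesssim|p|$ and $[\![p{\downarrow}n]\!]\lesssim[\![A^{(n)}]\!]$.*

Proposition 10 fails for nondeterminism (compare [15]). Let $t$ accept arguments forever, and let $u$ choose a number $k$ and then accept $k$ arguments. Then $u$ simulates every finite labelling of $t$, but not $t$ itself. For ordinal scales we use the approximants ${\lesssim_\gamma}=\bigcap_{\beta<\gamma}b(\lesssim_\beta)$.

**Proposition 12.** *In an ordinal scale, the following hold for closed terms.*

1. *If all labels of $m$ are at least $\omega\cdot\gamma$, then $|m|\lesssim_\gamma[\![m]\!]$.*
2. *If $t\lesssim_{\alpha+1}u$, then $\pi_\alpha t\lesssim u$.*

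## 6 Soundness of contextual closure

### 6.1 Continuous liftings

A *context* $C$ is a closed term with $k\ge0$ holes, each occurring once. Holes may occur anywhere, also under abstractions, and are filled with closed terms.

**Definition 13.** The *optimal modulus* of $C$ and the *contextual closure* of $d$ are
$$mod_C(r_1,\dots,r_k)=\bigwedge\{\delta(C[\vec t\,],C[\vec u])\mid r_i\le\delta(t_i,u_i)\text{ for all }i\},$$
$$ctx(d)(t,u)=\bigvee\{mod_C(d(t_1,u_1),\dots,d(t_k,u_k))\mid t=C[\vec t\,],\ u=C[\vec u]\}.$$

**Theorem 14.** *For every continuous lifting, $d\le b(ctx(d))$ implies $d\le\delta$.*

*Proof sketch.* We prove $d(|m|,u)\le\delta([\![m]\!],u)$ by induction along $\succ$. By Propositions 10 and 11, a result $v$ of $m$ with label $n+1$ only needs to be tested on arguments $A^{(n)}$. Whatever context is then cancelled, its holes contain subterms of $v\bullet_nA^{(n)}$, and these are smaller than $m$. ∎

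One need not compute $mod_C$. Consider any family $f$ of monotone maps $f_C\colon\mathcal V^k\to\mathcal V$ with $f_{[\,]}=id$. Define $ctx_f$ by using $f_C$ in place of $mod_C$. Call $f$ *valid* if
$$f_C(\delta(t_1,u_1),\dots,\delta(t_k,u_k))\le\delta(C[\vec t\,],C[\vec u])$$
always holds. The closure of [4] is the case $f_C=\bigwedge$.

**Corollary 15.** *For a continuous lifting, $ctx_f$ is sound if $f$ is valid. The converse holds if $\overline Tr(x,y)=r(x,y)$ on leaves, as in Examples 2 and 3.*

For an ordinary relation $R$, the classical closure also allows holes to capture variables. Let $R^c$ be the least reflexive relation on open terms that is closed under the term constructors and contains every pair whose closed value instances all lie in $R$. Call $R$ a *simulation up to context* if $R\le b(R^c)$. Let $R^a$ be the closure of $R$ under application and the operations only.

**Lemma 16.** *Every simulation up to context is contained in a relation $R$ with $R\le b(R^a)$.*

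Proposition 6 gives $R^a\le ctx(R)$. Hence:

**Corollary 17.** *For a continuous lifting, every simulation up to context is contained in $\lesssim$.*

In Example 3, $\lesssim$ is probabilistic applicative similarity, and mutual similarity is bisimilarity [9, 6]. So probabilistic applicative bisimulation up to context is sound too.

### 6.2 Nondeterminism

Call a Boolean lifting *arithmetical* if "$(t,u)\in b(R)$" is expressible in first-order arithmetic with a predicate for $R$. The liftings of Example 4 are arithmetical.

**Theorem 18.** *Let $\mathcal V=2$, let $\Sigma$ be finite and contain a join, and let the lifting be arithmetical. Then every simulation up to context is contained in $\lesssim$.*

*Proof sketch.* A failure of similarity shows up at a computable ordinal, so we use an ordinal scale. Finite normal forms no longer supply enough tests. We instead pass an arbitrary test to an interpreter, as data. If a cancelled context enters the interpreter, it must find the same code on both sides. Only the values received from outside can then differ, and these have low level. ∎

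The standard route to soundness is unavailable for both theorems.

**Proposition 19.** *If $I\not\lesssim\Omega$, no $b$-compatible map $f$ satisfies $R^a\le f(R)$ for all ordinary relations $R$. In particular, no compatible map lies above $ctx$.*

## 7 Example: the distance between two recursive programs

We return to Section 2, with the Wasserstein lifting. In this section inequalities refer to the usual order of the reals.**The modulus.** Mixing couplings gives
$$\delta(t+_pt',u+_pu')\le p\,\delta(t,u)+(1-p)\,\delta(t',u'),\qquad\delta(t\,t',u\,t')\le\delta(t,u).$$
Let $\ell\ge0$ be the amount by which the termination probability of $t$ exceeds that of $u$. Then $\ell\le\delta(t,u)$ and $\delta(t;t',u;u')\le\ell+(1-\ell)\,\delta(t',u')$. Together these bounds give (1).

**The witness.** Let $r=\sqrt{1+3\varepsilon}-1$. Put $d(I,I_\varepsilon)=\varepsilon$, $d(F_I,F_{I_\varepsilon})=r$, and $d=1$ elsewhere. The first entry is justified because $ctx(d)$ vanishes on the diagonal. The second is justified because $\frac34\varepsilon+\frac14(2r-r^2)=r$. Theorem 14 gives $\delta(F_I,F_{I_\varepsilon})\le r$.

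**Exactness.** On the argument $I$, the first program terminates almost surely. The termination probability of the second is the least solution of $z=\frac34(1-\varepsilon)+\frac14z^2$, which is $1-r$. So the distance is exactly $r$.

Taking the maximum over the holes would have certified the false bound $\varepsilon<r$. The moduli are therefore necessary.

## 8 Related and future work

Up-to techniques for metrics on first-order systems are developed in [5, 4, 10], and moduli of continuity for process operators in [12]. The amplification of distances by λ-contexts is studied in [7]. Definition 1 adapts the relators of [8, 11]. Those papers and [23] prove congruence theorems. Corollary 15 makes any such compositionality bound for the present calculus available inside a coinductive proof.

Earlier rules for applicative relations restrict the argument. Lassen [14, 15] requires a decomposition of open terms that is uniform in the argument, and Sands [19] requires one program to improve on the running time of the other. Other work changes the notion of bisimulation, to coupled logical [9], environmental [20, 21] or normal-form bisimulation [2]. We know of no published proof of the unrestricted applicative rule for probability, nondeterminism or distances.

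Several tools are borrowed. Definable projections and the idea of Proposition 10 come from [17], labels from [24], and the normal forms in Proposition 11 from [16]. Proposition 9 extends the normalisation theorem for labelled reduction, by Tait's method. Lemma 20 is a Böhm-out argument. Ordinal indices for nondeterminism also appear in [3].

Three questions remain open here.

1. Our theorems apply to directed distances and hence to their symmetrisations. They do not cover the symmetric bisimulation metric or nondeterministic bisimilarity, which can be finer.
2. Theorem 18 is Boolean. A quantitative version would cover the composite Hausdorff–Wasserstein distance.
3. We have not treated effects under call-by-name, where our definition of projections is unavailable.

## A Proofs and additional material

### A.1 Proofs for Sections 3 and 4

**The examples.** In Example 2 all conditions are checked leaf by leaf.

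In Example 3, (L1) follows by gluing couplings, pushing them forward along $f\times g$, and splitting them proportionally over its fibres. The couplings of two discrete distributions form a compact subset of $\ell^1$ on which the cost is continuous. So the least cost is attained and commutes with increasing limits of cost functions, which gives continuity. Mixing optimal couplings gives (L2). Passing to a prefix moves mass to ${\uparrow}$. This never raises the cost, and lowers it by at most the mass moved, which gives (L3).

In Example 4, the axioms follow from $R'[R[\varphi]]=(R\cdot R')[\varphi]$ and $val(s[f],\varphi)=val(s,x\mapsto val(fx,\varphi))$. It suffices to test finite prefixes of $s$ with rational values of $\varphi$ on their leaves. Hence the lifting is arithmetical.

**Proof of Proposition 6.** Define $\mathcal H$ inductively: $t\,\mathcal H\,u$ if some $t'\lesssim u$ has the same outermost constructor as $t$, and the immediate subterms of $t$ are $\mathcal H$-related to those of $t'$. For a variable this means $t'=t$. Structural inductions show that $\mathcal H$ is closed under the constructors, contains $\lesssim$ and $\mathcal H\cdot{\lesssim}$, and is closed under substituting related values. In particular, for closed $t,u$ we may take $t'$ closed.

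Let $\mathcal K$ relate closed abstractions whose bodies are $\mathcal H$-related. The tree $ev(t)$ is the supremum of the finite trees given by $ev_0(t)={\uparrow}$ and
$$ev_{k+1}(V)=V,\qquad ev_{k+1}(o(\vec t\,))=o(ev_k\vec t\,),$$
$$ev_{k+1}(tu)=ev_kt\,[V\mapsto ev_ku\,[W\mapsto ev_k(V\bullet W)]].$$

We show by induction on $k$ that $t\,\mathcal H\,u$ implies $\overline T\mathcal K(ev_kt,ev\,u)=1$ for closed terms. With $t'$ in place of $u$, this is immediate for abstractions and follows from (L2) for operations and applications. Let $S$ consist of the pairs with $\delta^\flat=1$. By (L2), $t'\lesssim u$ gives $\overline TS(ev\,t',ev\,u)=1$. Since $\mathcal K\cdot S\le\mathcal K$, (L1) completes the step.

Now (L3) and $\mathcal K\le\mathcal H^\flat$ give $\mathcal H\le b(\mathcal H)$ on closed terms. By substitution, $\mathcal H={\lesssim}$. ∎

### A.2 Proofs for Section 5

**Proof of Lemmas 7 and 8.** The tree of $\pi_\alpha t$ is that of $t$ with each leaf $V$ replaced by $\langle V\rangle_\alpha$. So it suffices to prove Lemma 7 for values, by applying both sides to an argument $P$.

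The first claim follows by induction from $\pi_\beta(V(\pi_\beta P))\lesssim VP$. For the second, use induction on $\max(\alpha,\beta)$. For $\alpha'<\alpha$, $\beta'<\beta$ and $\gamma=\min(\alpha',\beta')$, the induction hypothesis gives
$$\pi_{\alpha'}\big(\pi_{\beta'}(V(\pi_{\beta'}(\pi_{\alpha'}P)))\big)\approx\pi_\gamma(V(\pi_\gamma P)).$$
In the finite scale, $\alpha',\beta'$ are the predecessors. In an ordinal scale we take least upper bounds, and $\gamma$ ranges over all levels below $\min(\alpha,\beta)$. If that minimum is $0$, both sides are equivalent to $\Omega$.

Items 1 and 2 of Lemma 8 follow by structural induction. Item 3 follows from item 2 by unfolding $\langle-\rangle_\alpha$. ∎

**Proof of Proposition 9.** Any step from a term with lowered labels can be copied by the original term, with the same $\beta$ and $q$. Steps do not depend on the names of free variables. This gives the claims about $h$ once termination is known. Note also that reduction commutes with caps and substitution, and never raises the root label.

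Define *reducible* terms by recursion on their label. A term $m$ is reducible if:

- no infinite $\succ$-chain starts at $m$; and
- whenever $m\to^*v$ for an abstraction $v$ with label above $\beta$, the term $v\bullet_\beta c$ is reducible for every reducible $c$ with label at most $\beta$.

Variables are reducible. Reducibility is preserved by reduction. It is preserved by caps, since $(v{\downarrow}\gamma)\bullet_\beta c=v\bullet_\beta c$ whenever the left side is defined.

An application or operation with reducible children is reducible. Indeed, by induction on the heights of the children, all its $\succ$-successors are reducible. For a β-step at the root, use $v\bullet_\beta c=v\bullet_\beta(c{\downarrow}\beta)$.

We now show that $m\sigma$ is reducible if all labels of $m$ are at most $\alpha$ and $\sigma$ substitutes reducible terms for some variables. The proof is by induction on $\alpha$ and then on $m$. Only the case $m\sigma=(\lambda x.a)^\gamma$ remains.

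By the inner hypothesis, $a$ is reducible, and so is $a[c/x]$ for every reducible $c$. Both properties pass to the reducts of $a$. This gives the second clause of reducibility. For the first, use induction on $h(a)$. The successors of $m\sigma$ are $a$, abstractions of reducts of $a$, and terms $(m\sigma)\bullet_\beta q$. In the last case all labels of $q$ are at most $\beta<\alpha$, so $q$ is reducible by the outer hypothesis. ∎

**Labelled evaluation.** In the finite scale, a closed labelled term $m$ has a tree $lev(m)$. It follows the evaluation of $|m|$, using $\bullet_n$ for an abstraction with label $n+1$. It stops with ${\uparrow}$ when an abstraction with label $0$ is applied. At $E[o(\vec m)^j]$ it branches to the terms $E[m_i{\downarrow}j]$.

This tree is finite by Proposition 9. Its leaves $v$ satisfy $m\to^*v$, and its erasure is a prefix of $ev|m|$. By Lemma 8, $[\![m]\!]$ is equivalent to the term obtained from $lev(m)$ by writing $[\![v]\!]$ for each leaf $v$ and $\Omega$ for ${\uparrow}$. Therefore
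$$\delta([\![m]\!],u)=\overline T\rho\,(lev\,m,ev\,u),\qquad\text{where }\rho(v,W)=\delta^\flat([\![v]\!],W).\tag{2}$$

**Proof of Proposition 10.** Let $e(t,u)$ be the right-hand side. Lemma 8 gives $\delta\le e$. We show $e\le b(e)$.

The relations $r_n(V,W)=\rho(V^{(n)},W)$ decrease with $n$. Let $s$ be a finite prefix of $ev(t)$. Each evaluation step lowers the least label of a term by at most one. So for large $k$, the tree $lev(t^{(n+k)})$ has a prefix which erases to $s$ and whose leaves have all labels at least $n$. By (2), (L3) and (L1),
$$e(t,u)\le\overline Tr_n(s,ev\,u).$$
By continuity, the same holds for $\bigwedge_nr_n$.

If $m$ is a labelling of $V\bullet P$ with labels at most $n$, then
$$[\![m]\!]\lesssim[\![V^{(n+1)}\bullet_nP^{(n)}]\!]\lesssim[\![V^{(n+1)}]\!]\bullet P.$$
Hence $r_{n+1}(V,W)\le\delta([\![m]\!],W\bullet P)$, and so $\bigwedge_nr_n\le e^\flat$. We conclude by (L3). ∎

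**Proof of Proposition 11.** Call $m$ *bounded* if its free variable occurrences have labels below $n$, and its own label is below $n$, or at most $n$ if $m$ is an abstraction. For bounded $m$ we construct $A$ with
$$A\lesssim|m|\qquad\text{and}\qquad[\![m]\!]\lesssim[\![A^{(n)}]\!].$$
The term $A$ will have no new free variables, and will be a value if $m$ is. Taking $m=p{\downarrow}n$ gives the proposition. We use induction on $h(m)$, noting that $[\![m]\!]\approx\pi_n[\![m]\!]$.

- For $m=x^k$ take $A=x$. For an abstraction with label $0$ take $A=\lambda x.\Omega$.
- For $m=(\lambda x.a)^{k+1}$, the term $a'=m\bullet_kx^k$ is bounded and $h(a')\le h(a)$. Also $[\![m]\!]\approx\lambda x.[\![a']\!]$. Take $A=\lambda x.A'$, where $A'$ is obtained from $a'$.
- If $m=E[(v\,p')^j]$ for values $v,p'$ where $v$ has label $0$, take $A=\Omega$. If instead $v$ is an abstraction with positive label, use the term obtained after the β-step.
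- For $m=E[o(\vec m)^j]$, take $A=o(\vec A)$, where $A_i$ is obtained from $E[m_i{\downarrow}j]$.

The remaining case is $m=E[(x^{k+1}p')^j]$ with $p'$ a value. Put $m_1=p'{\downarrow}k$ and $m_2=E[y^{\min(j,k)}]$ with $y$ fresh. Both are bounded and have smaller height than $m$. For $m_2$, this is seen by reducing the application to its function part, renaming, and lowering the label.

Let $A_1,A_2$ be obtained from $m_1,m_2$, and take $A=(\lambda y.A_2)(xA_1)$. Then $A\lesssim|m|$. Lemmas 7 and 8 give
$$[\![m]\!]\approx\pi_{n-1}\Big((\lambda y.[\![m_2]\!])\big(\pi_{n-1}([\![x^{k+1}]\!][\![m_1]\!])\big)\Big)\lesssim[\![A^{(n)}]\!].\qquad∎$$

**Proof of Proposition 12.** Induction on $\gamma$ shows that ${\lesssim_\gamma}\cdot{\lesssim}$ is contained in ${\lesssim_\gamma}$.

*Item 1.* Use induction on $\gamma$. Let $\beta<\gamma$ and $\xi=\omega\cdot\beta$, so that all labels of $m$ are at least $\xi+\omega$. Let $s$ be a finite prefix of $ev|m|$. Evaluate $m$ along $s$, using the levels $\xi+k,\xi+k-1,\dots$ at successive β-steps, for a large $k$. This gives a tree which erases to $s$ and whose leaves have all labels above $\xi$. The term obtained from this tree by taking meanings is below $[\![m]\!]$.

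For a leaf $v$ and a closed value $P$, the induction hypothesis gives
$$|v|\bullet P\ \lesssim_\beta\ [\![v\bullet_\xi P^{(\xi)}]\!]\ \lesssim\ [\![v]\!]\bullet P.$$
By (L1), $\overline T(\lesssim_\beta^\flat)$ relates $s$ to $ev[\![m]\!]$. Now apply (L3).

*Item 2.* Use induction on $\alpha$. It suffices to show that $V\lesssim_\alpha^\flat W$ implies $\langle V\rangle_\alpha\lesssim W$. For $\beta<\alpha$ we have
$$\pi_\beta(V(\pi_\beta P))\lesssim\pi_\beta(V\bullet P)\lesssim W\bullet P.$$
Take the least upper bound over $\beta$. ∎

### A.3 Proofs for Section 6.1

**Proof of Theorem 14.** We work in the finite scale. By Proposition 10 it suffices to prove
$$d(|m|,u)\le\delta([\![m]\!],u)\tag{3}$$
for all closed $m$ and $u$. We use induction on $h(m)$.

By assumption and (L3), $d(|m|,u)$ is at most the value of $\overline T(ctx(d)^\flat)$ on the erasure of $lev(m)$ and on $ev(u)$. In view of (2), it is enough to show
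$$ctx(d)^\flat(|v|,W)\le\delta([\![v]\!]P,\,WP)\tag{4}$$
for each leaf $v$ of $lev(m)$ and all closed values $W,P$. If $v$ has label $0$, the right side is $1$. So let $v$ have label $n+1$.

Every labelling of the term $[\![v]\!]P$ has meaning below $[\![v]\!][\![p]\!]$ for some labelling $p$ of $P$. By Proposition 10, it therefore suffices to prove (4) with right side $\delta([\![v]\!][\![p]\!],WP)$, for each such $p$.

Take $A$ from Proposition 11 and put $c=v\bullet_nA^{(n)}$. Then $[\![v]\!][\![p]\!]\lesssim[\![c]\!]$ and $W\bullet A\lesssim WP$. The left side of (4) is at most $ctx(d)(|c|,W\bullet A)$. It remains to show
$$ctx(d)(|c|,W\bullet A)\le\delta([\![c]\!],W\bullet A).$$

Suppose $|c|=C[\vec t\,]$ and $W\bullet A=C[\vec u]$. Let $m_i$ be the labelled subterms of $c$ at the holes. Since $m\to^*v\succ c$, we have $h(m_i)<h(m)$. So (3) gives $d(t_i,u_i)\le\delta([\![m_i]\!],u_i)$. By the definition of $mod_C$,
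$$mod_C(d(t_1,u_1),\dots,d(t_k,u_k))\le\delta(C[[\![\vec m]\!]],C[\vec u])\le\delta([\![c]\!],W\bullet A).$$
The last step uses $[\![c]\!]\lesssim C[[\![\vec m]\!]]$. ∎

**Proof of Corollary 15.** Validity and monotonicity give $f_C\le mod_C$, so $ctx_f$ is sound.

Conversely, fix $C,\vec t,\vec u$ and put $r=f_C(\delta(t_1,u_1),\dots,\delta(t_k,u_k))$. Let $d$ be $\delta$ joined with the value $r$ at the pair $(\lambda x.C[\vec t\,],\lambda x.C[\vec u])$. Then $d\le b(ctx_f(d))$. Soundness gives
$$r\le\delta(\lambda x.C[\vec t\,],\lambda x.C[\vec u])=\delta(C[\vec t\,],C[\vec u]).\qquad∎$$

**Proof of Lemma 16.** Let $R$ be the greatest simulation up to context. It contains every pair on which $b(R^c)$ equals $1$. The relation $R^c$ is closed under substituting the same closed value on both sides. So two closed abstractions with $R^c$-related bodies are in $R$. By induction on derivations, every closed pair in $R^c$ is in $R^a$. ∎

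### A.4 Proofs for Section 6.2

**Proof of Proposition 19.** We use the familiar unsoundness of reasoning up to both context and similarity [14]. Suppose $f$ exists. Then $g(d)=\delta\cdot f(d)\cdot\delta$ is compatible, and hence sound. Let $R=\{(\lambda x.I,\lambda x.\Omega)\}\cup id$. Since
$$I\approx(\lambda x.I)I\ \ R^a\ \ (\lambda x.\Omega)I\approx\Omega,$$
we have $R\le b(g(R))$. This gives $I\lesssim\Omega$. ∎

The rest of the appendix proves Theorem 18. By Lemma 16, assume $R\subseteq b(R^a)$. Fix $M\,R\,N$, an ordinal scale $\kappa$, and an integer $L$ larger than the sizes of $M$, $N$ and $\Omega$.

Suppose some $\overline Tr$ relates a leaf $x$ to ${\uparrow}$, or to a leaf $y$ with $(x,y)\notin r$. Restricting $r$ to these leaves makes it empty. Then (L2) gives $t\lesssim\Omega$ for all $t$, and the theorem is trivial. So we assume that neither happens.

Note that an $R^a$-pair containing an abstraction lies in $R$. Consequently, $V\,R^a\,W$ implies $V\bullet P\ R^a\ W\bullet P$.

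#### Boxes

Write $V::W$ for the pair $\lambda z.zVW$. Use $K_0=\lambda x.\lambda y.\lambda z.x$ and $K_1=\lambda x.\lambda y.\lambda z.y$ as bits. For a term $H$ with free variables among $y_1,\dots,y_k$, let $\ulcorner k,H\urcorner$ be a computable prefix-free code, written as a list of bits. For values $\vec W=W_1,\dots,W_k$ put
$$\begin{aligned}dat(H;\vec W)&=\ulcorner k,H\urcorner::W_k::\dots::W_1::I,\\ run_0(H;\vec W)&=J\,dat(H;\vec W),\\ run_{j+1}(H;\vec W)&=\Omega\oplus run_j(H;\vec W),\\ box(U;\vec W)&=\lambda x.\,run_L(U\,y_{k+1};\vec W,x).\end{aligned}$$
Here $U$ is a value and $J$ is a closed interpreter. We choose $J$ so that $run_0(H;\vec W)$ reduces, in one or more β-steps, as follows.

| Form of $H$ | Result |
|---|---|
| a value | $box(H;\vec W)$ |
| $E[(\lambda x.a)U]$ | $run_0(E[a[U/x]];\vec W)$ |
| $E[o(H_1,\dots,H_l)]$ | $o\big(run_0(E[H_1];\vec W),\dots,run_0(E[H_l];\vec W)\big)$ |
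| $E[y_iU]$ | $\big(\lambda y.run_0(E[y_{k+1}];\vec W,y)\big)\big(W_i\,box(U;\vec W)\big)$ |

Such a $J$ exists, in the form of a self-application. The case distinction and the new codes are computable. Each result is obtained by substituting values into one of finitely many templates.

**Lemma 20.** *If $dat(H;\vec W)\,R^a\,dat(H';\vec W')$, then the codes are equal and $W_i\,R\,W_i'$ for all $i$.*

*Proof.* Suppose $(V_0::V_1)\,R^a\,(V_0'::V_1')$. Applying both to $K_i$ gives $K_iV_0V_1\ R^a\ K_iV_0'V_1'$. Either the derivation relates $V_i$ to $V_i'$, or it has an $R$-pair of applications of $K_i$ whose arguments include these values. Both applications evaluate to single abstractions. Supplying the remaining arguments then gives $V_i\,R^a\,V_i'$. So related pairs have related components.

Distinct bits are not related. Otherwise three suitable arguments would give $I\,R\,\lambda x.\Omega$, and a fourth would give $I\,R\,\Omega$, which we excluded. Since the code is prefix-free, the two codes agree. ∎

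**Lemma 21.** *For closed values $\vec W$, we have $run_j(H;\vec W)\approx H[\vec W/\vec y\,]$ and $box(U;\vec W)\approx U[\vec W/\vec y\,]$.*

*Proof.* Let $B$ be the least reflexive relation closed under the term constructors and the following rules. In them, $W_i\,B\,W_i'$ are closed values, $\theta=[\vec W'/\vec y\,]$, and $t\,B\,t'$.
$$box(U;\vec W)\ B\ U\theta,\qquad run_j(H;\vec W)\ B\ H\theta,\qquad\big(\lambda y.run_0(E[y_{k+1}];\vec W,y)\big)t\ \ B\ \ (E\theta)[t'].$$
This relation is closed under substituting related closed values.

Count each row of the table as one step. By inspection, a step on the left is either matched by the same β-step or operation on the right, or it is *administrative* and leaves the right side unchanged. The administrative steps are:

- passing a padding node $\Omega\oplus-$;
- returning a box, or resuming the continuation in the last row;
- applying a box, or calling some $W_i$.

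Only finitely many administrative steps occur in succession. Those in the first two groups decrease the total weight, if $run_j$ weighs $j+1$ and a pending continuation weighs $2$. Applying $box(U;\vec W)$ leads to a matched β-step if $U$ is an abstraction. If $U=y_i$, it leads to an application of $W_i$, which has fewer nested boxes.

So related closed terms have the same evaluation trees, up to padding and $B$-related leaves. Padding is invisible to $\overline T$, by the join axiom, (L2) and (L3). Finally, $V\,B\,V'$ implies $VP\,B\,V'P$. Hence the pairs having the same trees as a $B$-related pair form a post-fixpoint of $b$, and so do their converses. ∎

**Tidy terms.** The *tidy* terms form the least set of closed terms that contains:

- the instances of subterms of $N$ and $\Omega$ under substitutions of tidy values;
- the terms $box(U;\vec W)$ and $run_j(H;\vec W)$, for $j\le L$ and tidy values $\vec W$.

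By induction on evaluation, the values at the leaves of a tidy term's tree are tidy. Moreover, for tidy values $W,Q$:

- **(T1)** Every subterm of $W\bullet Q$ at depth at most $L$ and not under an abstraction is tidy.
- **(T2)** If the rightmost branch of $W\bullet Q$ begins with $L$ nodes $\oplus$, then $W$ is a box.

Both facts follow from the choice of $L$, because substituted closed values are abstractions.

#### A logical relation

We define relations $\lhd_\alpha$ on closed values by recursion on $\alpha<\kappa$. Write $t\blacktriangleleft_\alpha u$ if $\overline T(\lhd_\alpha)$ relates $ev(t)$ to $ev(u)$.

Put $X\lhd_\alpha V$ if, for all $\beta<\alpha$ and $Y\lhd_\beta P$, the term $t=\pi_\beta(X(\pi_\beta Y))$ satisfies:

- **(a)** $t\blacktriangleleft_\beta V\bullet P$;
- **(b)** if $V\bullet P\ R^a\ W\bullet Q$ for tidy values $W,Q$, then $t\lesssim W\bullet Q$.

Clearly $\lhd_\alpha$ decreases with $\alpha$. Let $\lhd$ be the intersection of all $\lhd_\alpha$, and let $\blacktriangleleft$ be the corresponding relation on terms.

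**Lemma 22.**

1. *All these relations are downward closed under $\lesssim$ on the left. If $t$ splits into terms that are all related to $u$, then so is $t$.*
2. *If $X\lhd_\alpha V$, then $\langle X\rangle_\alpha\lhd V$. Hence $t\blacktriangleleft_\alpha u$ implies $\pi_\alpha t\blacktriangleleft u$.*

*Proof.* Item 1 follows by induction on the level, using (L1), and then from the join axiom and (L3).

For item 2, use induction on $\alpha$. Let $Y\lhd_\gamma P$ for an arbitrary $\gamma$, and put $Y'=\langle Y\rangle_\gamma$. For $\beta<\alpha$ we have $Y'\lhd_\beta P$: by item 1 if $\beta\le\gamma$, and by the induction hypothesis if $\gamma<\beta$. So $t_\beta=\pi_\beta(X(\pi_\beta Y'))$ satisfies (a) and (b). Since $t_\beta\approx\pi_\beta t_\beta$, the induction hypothesis gives $t_\beta\blacktriangleleft V\bullet P$.

The term $\pi_\gamma(\langle X\rangle_\alpha(\pi_\gamma Y))$ is below $\langle X\rangle_\alpha Y'$, which splits into the $t_\beta$. It therefore satisfies (a) and (b). ∎

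Let $\mathrm{Test}(\alpha)$ be the statement that $\langle P\rangle_\alpha\lhd_\alpha box(P;)$ for every closed value $P$.

**Lemma 23.** *Assume $\mathrm{Test}(\beta)$ for all $\beta<\alpha$. If $t\blacktriangleleft_\alpha t'$ and $t'\,R\,u$ with $u$ tidy, then $\pi_\alpha t\lesssim u$.*

*Proof.* By (L1) it suffices to show $\langle X\rangle_\alpha\lesssim W$ whenever $X\lhd_\alpha V$, $\ V\,(R^a)^\flat\,W$, and $W$ is tidy. Given $P$ and $\beta<\alpha$, let $Q=box(P;)$. It is tidy, and $\langle P\rangle_\beta\lhd_\beta Q$. Clause (b) and Lemma 21 give
$$\pi_\beta(X(\pi_\beta P))\lesssim W\bullet Q\approx W\bullet P.$$
Take the least upper bound over $\beta$. ∎

**Lemma 24.** *$\mathrm{Test}(\alpha)$ holds for all $\alpha<\kappa$.*

*Proof.* Use induction on $\alpha$, so that Lemma 23 is available at all levels up to $\alpha$.

An *environment* is a list of pairs $Y_i\lhd W_i$, for $1\le i\le k$, with $Y_i\approx\pi_\alpha Y_i$. Write $\theta=[\vec Y/\vec y\,]$. We claim that, for every environment and every labelled term $H$ over $\vec y$,
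$$[\![H]\!]\theta\blacktriangleleft_\alpha run_0(|H|;\vec W),\qquad\text{and}\qquad[\![H]\!]\theta\lhd_\alpha box(|H|;\vec W)\ \text{ if $H$ is a value.}\tag{5}$$
This suffices. Take $H=P^{(\omega\cdot(\alpha+1))}$ and the empty environment. Proposition 12 gives $\pi_\alpha P\lesssim[\![H]\!]$, and $\mathrm{Test}(\alpha)$ follows.

*Extending environments.* Let $\beta<\alpha$ and $Y\lhd_\beta P$. By Lemma 22, we may append $(\langle Y\rangle_\beta,P)$ to an environment. Call the extended substitution $\theta'$. Furthermore, clause (a) for $Y_i\lhd W_i$ gives
$$\pi_\beta(Y_i(\pi_\beta Y))\blacktriangleleft_\beta W_iP.\tag{6}$$
Every leaf $Z$ on the left satisfies $Z\approx\pi_\beta Z$. So any related pair of leaves $Z\lhd_\beta W$ may also be appended.

*For boxes, clause (b) follows from the proof of (a).* Let $U$ be a value over $\vec y$ and let $X\lesssim U\theta$. For $\beta<\alpha$ and $Y\lhd_\beta P$, put $t=\pi_\beta(X(\pi_\beta Y))$ and $e_j=run_j(Uy_{k+1};\vec W,P)$. Suppose $t\blacktriangleleft_\beta e_0$. Then $t\blacktriangleleft_\beta e_j$ for all $j$, and the case $j=L$ is (a) for $box(U;\vec W)$.

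For (b), let $e_L\,R^a\,W\bullet Q$ with $W,Q$ tidy. Follow the derivation down the rightmost branch. There are two cases.

- It reaches a pair $e_j\,R\,u$, where $u$ is a summand of $W\bullet Q$. By (T1), $u$ is tidy. Lemma 23 gives $t\approx\pi_\beta t\lesssim u\lesssim W\bullet Q$.
- It splits all $L$ joins and the application $e_0$. By (T2), $W$ is a box. By Lemma 20, $W\bullet Q=run_L(Uy_{k+1};\vec W',Q)$ with $W_i\,R\,W_i'$ and $P\,R\,Q$. Lemma 23 gives $Y_i\lesssim W_i'$ and $\langle Y\rangle_\beta\lesssim Q$. By Lemma 21, $t\lesssim U[\vec W'/\vec y\,]\,Q\approx W\bullet Q$.

*Variables.* We show $Y_i\lhd_\gamma box(y_i;\vec W)$ by induction on $\gamma\le\alpha$, for all environments at once. Let $\beta<\gamma$ and $Y\lhd_\beta P$. The term $e_0$ calls $W_i$ on $box(y_{k+1};\vec W,P)$. By the induction hypothesis, $\langle Y\rangle_\beta$ is $\lhd_\beta$-related to this box, so (6) applies to the call.

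For each related pair of results $Z\lhd_\beta W$, the interpreter returns $box(y_{k+2};\vec W,P,W)$. The induction hypothesis relates $Z$ to this box. Now (L2) gives $t\blacktriangleleft_\beta e_0$.

*Proof of (5).* Use induction on $h(H)$. For values, the second claim implies the first. Variables have been treated.

- Let $H=(\lambda y_{k+1}.a)^\gamma$. The term $t$ in clause (a) is below $[\![a]\!]\theta'$, and $e_0$ reduces to $run_0(|a|;\vec W,P)$. The induction hypothesis for $a$ gives $t\blacktriangleleft_\beta e_0$.
- Let $H$ have a β-redex in evaluation position. Then $[\![H]\!]\theta$ splits into the instances under $\theta$ of the meanings of its reducts at that redex. These reducts all have the same erasure. Apply the induction hypothesis and Lemma 22.
- Let $H$ have an operation in evaluation position. Apply the induction hypothesis and (L2).

Finally, let $H=E[(y_i^\gamma U)^\xi]$ with $U$ a value. Put $H'=E[y_{k+1}^{\min(\gamma,\xi)}]$. As in Proposition 11, both $U$ and $H'$ have smaller height than $H$. We have
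$$[\![H]\!]\theta\lesssim(\lambda y_{k+1}.[\![H']\!]\theta)\big(\langle Y_i\rangle_\alpha\,[\![U]\!]\theta\big).$$
The right side splits into the terms
$$(\lambda y_{k+1}.[\![H']\!]\theta)\big(\pi_\beta(Y_i(\pi_\beta\,[\![U]\!]\theta))\big),\qquad\beta<\alpha.$$
Compare each with the last row of the table. The arguments are related by (6) and the induction hypothesis for $U$. On related results, the continuations are related by the induction hypothesis for $H'$. We conclude by (L2). ∎

**Lemma 25.** *Let $m$ be a labelling of a subterm of $M$. Let $\theta,\sigma$ be closing substitutions with $\theta(x)\lhd\sigma(x)$ for all $x$. Then $[\![m]\!]\theta\blacktriangleleft|m|\sigma$.*

*Proof.* Use induction on $m$. Variables follow from Lemma 22, and operations from (L2).

For an application whose function part has label $\alpha$, (L2) reduces the claim to $\langle X\rangle_\alpha Y\blacktriangleleft VP$ for $X\lhd V$ and $Y\lhd P$. This follows from (a) and Lemma 22.

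For $m=(\lambda x.a)^\alpha$, it suffices by Lemma 22 to show $\lambda x.[\![a]\!]\theta\lhd_\alpha|m|\sigma$. Given $Y\lhd_\beta P$, extend $\theta,\sigma$ by $\langle Y\rangle_\beta$ and $P$ to obtain $\theta',\sigma'$. The term $t$ in the definition is below $[\![a]\!]\theta'$, so the induction hypothesis gives (a).

For (b), let $|a|\sigma'\ R^a\ W\bullet Q$. The two terms share a context of application and operation nodes. Its holes contain pairs $|m_i|\sigma'\ R\ u_i$, where the $m_i$ are subterms of $a$. The holes have depth less than $L$, so the $u_i$ are tidy by (T1). The induction hypothesis and Lemmas 23 and 24, applied at the label of $m_i$, give $[\![m_i]\!]\theta'\lesssim u_i$. Hence $t\lesssim[\![a]\!]\theta'\lesssim W\bullet Q$. ∎

**Proof of Theorem 18.** Spector's theorem [22] states that a monotone $\Pi^1_1$ operator on sets of natural numbers reaches its least fixpoint in at most $\omega_1^{CK}$ steps. Here $\omega_1^{CK}$ is the first non-computable ordinal. Apply it to the operator sending $S$ to the complement of $b(\overline S)$, where $\overline S$ is the complement of $S$. It follows that $\lesssim$ is the intersection of the $\lesssim_\gamma$ over all computable $\gamma$.

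Given such a $\gamma$, take the scale $\kappa=\omega^\omega\cdot(\gamma+1)$ and put $m=M^{(\omega\cdot\gamma)}$. Lemma 25 gives $[\![m]\!]\blacktriangleleft M$. Since $M\,R\,N$ and $N$ is tidy, Lemmas 23 and 24 give $[\![m]\!]\lesssim N$. By Proposition 12, $M\lesssim_\gamma[\![m]\!]$. Thus $M\lesssim_\gamma N$ for every computable $\gamma$, and so $M\lesssim N$. ∎
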